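\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\Lam}{\Lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of Inoue's approximation formula]
{A short proof of Inoue's formula for the logarithm of the Riemann zeta-function and its iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inoue's approximation formula for $\log\zeta(s)$ and its iterated integrals.
Both the unconditional and the conditional error estimates are obtained, uniformly in the number of integrations.
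The proof rests on one identity for $\zeta'/\zeta$, which comes from Hadamard's partial fraction expansion,
and on one majorant, which is preserved by horizontal integration.
It needs no contour shift and no exponential integrals.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the main theorem}}

This paper concerns the approximation of $\log\zeta(s)$, and of its iterated integrals on vertical lines, by Dirichlet polynomials.
Following Inoue \cite{I}, put $\eta_0(s)=\log\zeta(s)$ and, for $m\ge1$,
\begin{gather*}
\eta_m(\s+it)=\int_0^t\eta_{m-1}(\s+it')\,dt'+c_m(\s),\\
c_m(\s)=\frac{i^m}{(m-1)!}\int_\s^\infty(\alpha-\s)^{m-1}\log\zeta(\alpha)\,d\alpha .
\end{gather*}
The logarithm is continued along horizontal lines from $\s=+\infty$, where it vanishes.
On the real axis we take its limit from above, and at a positive ordinate of a zero we take its limit from below.

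The functions $S_m(t)=\pi^{-1}\Im\eta_m(1/2+it)$ are classical.
Under the Riemann Hypothesis they are $O_m(\log t/(\log\log t)^{m+1})$, by work of Littlewood \cite{L} and Selberg \cite{Se},
and Fujii \cite{Fu} characterized the Riemann Hypothesis by their growth for $m\ge3$.
Inoue \cite{I} found an unconditional formula for $\eta_m(s)$ in which the influential zeros appear explicitly.
He applied it to large deviations of $\log|\zeta(1/2+it)|$ and to zeros in short intervals.
It also underlies the work of Endo and Inoue \cite{EI} and of Inoue and Li \cite{IL} on value distribution.
Our purpose is to prove this formula by a simpler argument.

\begin{notations*}
We write $s=\s+it$, and $\Lam$ is the von Mangoldt function.
Sums over $\rho=\beta+i\gamma$ or over $\gamma$ run through the nontrivial zeros of $\zeta(s)$ with multiplicity.
We take $-\pi\le\arg z<\pi$ in $\log z$, and we put $\log^+x=\max\{\log x,0\}$.

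Let $f:\RR\to[0,\infty)$ have integral one, vanish outside $[0,1]$, and be of class $C^1$ on $[0,1]$.
Let $D(f)$ be the supremum of $1$ and of the integers $d\ge2$ for which $f$ is of class $C^{d-2}$ on $\RR$ and of class $C^d$ on $[0,1]$.
For $H\ge1$, $X\ge3$ and $m\ge0$, set
\[
v_{f,H}(y)=\int_y^\infty Hf\Bigl(H\log\frac xe\Bigr)\frac{dx}x,\qquad
P_m(s)=\sum_{2\le n\le X^{1+1/H}}\frac{\Lam(n)v_{f,H}(e^{\log n/\log X})}{n^s(\log n)^{m+1}} .
\]
The explicit contribution of the zeros is
\begin{align*}
Y_0(s,X)&=\sum_{|s-\rho|\le1/\log X}\log((s-\rho)\log X),\\
Y_m(s,X)&=2\pi\sum_{k=0}^{m-1}\frac{i^{m-1-k}}{(m-k)!\,k!}
\sum_{\substack{0<\gamma<t\\ \beta>\s}}(\beta-\s)^{m-k}(t-\gamma)^k\qquad(m\ge1).
\end{align*}
For $m\ge1$ we abbreviate the latter to $Y_m(s)$.
\end{notations*}

\begin{remark}
In \cite{I}, the condition $f\in C^{d-2}(\RR)$ is imposed just before the displayed definition of $D(f)$ and is not repeated in it.
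It is used with $d=D(f)$ in the proof of \cite[Lemma 2]{I}, so we have written it into the definition.
Also, when $m=0$ it is understood that $\zeta(s)\ne0$, since otherwise $\eta_0$ and $Y_0$ are both infinite.
\end{remark}

The main theorem is the following.

\begin{theorem}[Inoue {\cite[Theorem 1]{I}}]\label{main}
Let $m\ge0$ and $0\le d\le D(f)$ be integers, and let $H\ge1$, $X\ge3$, $\s\ge1/2$, $t\ge14$. Then
\[
\eta_m(s)=i^mP_m(s)+Y_m(s,X)+R_m(s,X,H),
\]
where
\begin{multline}\label{uncond}
R_m(s,X,H)\ll_{f,d}\frac{X^{2(1-\s)}+X^{1-\s}}{t(\log X)^{m+1}}
+\frac1{(\log X)^m}\sum_{|t-\gamma|\le\frac1{\log X}}\bigl(X^{2(\beta-\s)}+X^{\beta-\s}\bigr)\\
+\frac1{(\log X)^{m+1}}\sum_{|t-\gamma|>\frac1{\log X}}\frac{X^{2(\beta-\s)}+X^{\beta-\s}}{|t-\gamma|}
\min_{0\le l\le d}\Bigl(\frac H{|t-\gamma|\log X}\Bigr)^l .
\end{multline}
If the Riemann Hypothesis holds, $1\le H\le t/2$ and $3\le X\le t$, then
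\begin{equation}\label{cond}
R_m(s,X,H)\ll_fX^{1/2-\s}\frac{\log t}{(\log X)^m}\Bigl(\frac1{\log\log t}+\frac{\log(H+2)}{\log X}\Bigr).
\end{equation}
The implied constants do not depend on $m$.
\end{theorem}

The proof in \cite{I} integrates first and estimates afterwards.
It obtains a smoothed explicit formula by Mellin inversion and a contour shift,
as in Bombieri and Hejhal \cite{BH} and Gonek, Hughes, and Keating \cite{GHK}.
After $m+1$ integrations, each zero contributes a kernel $U_m$ built from a modified exponential integral.
Near a zero, these kernels are analyzed by Taylor and binomial expansions, with three ranges of $\s-\beta$ treated separately.
Littlewood's lemma is used to produce $Y_m$, and Littlewood's bound for zeros in short intervals is quoted for \eqref{cond}.
The extension of the case $m=0$ to other $L$-functions in \cite[Theorem 3.1]{IL} also passes through $U_0$.

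We estimate first and integrate afterwards.
In the formula for $\zeta'/\zeta$, the kernel is $1/z$ cut off to the unit disc, up to an error $O(M(z))$ with $M(z+u)\le e^{-u}M(z)$ for $u\ge0$.
An error of this kind survives any number of horizontal integrations with the same constant.
Hence no kernel depending on $m$ is needed, and the uniformity in $m$ is automatic.
Moreover, the explicit formula and the required count of zeros both follow from one identity, Lemma \ref{identity}.
Beyond the Euler product and the functional equation, the only fact about $\zeta(s)$ that we quote is Hadamard's expansion \eqref{hadamard}.

Several ingredients are known, although we prove all of them.
Lemma \ref{identity} is a formula of Selberg's type, equivalent to Soundararajan's \cite[Lemma 1]{So}.
Its proof by the Laplace transform is the one Suzuki \cite[Theorem 1.1]{Su} gave at the point $s=1/2$.
Formula \eqref{smooth} is the smoothed formula of \cite{BH} and \cite{GHK}, and the statement of Lemma \ref{vertical} is \cite[Lemma 1]{I}.
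Lemma \ref{count} is a form of Littlewood's bound \cite{L}, which we obtain from a nonnegative kernel in the manner of Goldston and Gonek \cite{GG}.
Finally, Selberg \cite{Se} already integrated exponentially decaying error terms to the right of the zeros.
Our contribution is to do so along the whole half-line, also past the zeros, by means of Lemma \ref{kernel},
and to derive both estimates from the same identity.

\section{\textbf{Proof of the unconditional estimate}}

We need three lemmas for \eqref{uncond}. From now on $L=\log X$, so that $L>1$.
The right hand side of \eqref{uncond} does not decrease when $d=1$ is replaced by $d=0$, so we may assume $d\ge1$.
Implied constants may depend on $f$ and $d$, and any other dependence is indicated.

Let $\omega$ run through the distinct zeros of $\zeta(s)$, trivial or not, together with the pole.
Let $\nu_\omega$ be the order of $\zeta(s)$ at $\omega$. Thus $\Re\omega\le1$ and $\nu_1=-1$.
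Hadamard's factorization (see \cite[Chapter 12]{D}) gives, with a constant $B$,
\begin{equation}\label{hadamard}
\frac{\zeta'}\zeta(s)=B+\sum_\omega\nu_\omega\Bigl(\frac1{s-\omega}+\frac1\omega\Bigr),
\qquad\sum_\omega\frac{|\nu_\omega|}{|\omega|^2}<\infty .
\end{equation}
We also put
\[
w(n)=v_{f,H}(e^{\log n/L}),\qquad\Phi(z)=\int_0^1f(a)e^{-(1+a/H)z}\,da .
\]

\begin{lemma}\label{identity}
Let $\s\ge1/2$, and let $s$ be different from every $\omega$. Then, for $y\ge0$,
\begin{equation}\label{basic}
y\frac{\zeta'}\zeta(s)+\sum_{n\le e^y}\frac{\Lam(n)}{n^s}(y-\log n)
=\sum_\omega\nu_\omega\frac{1-e^{-(s-\omega)y}}{(s-\omega)^2}.
\end{equation}
Consequently,
\begin{equation}\label{smooth}
\frac{\zeta'}\zeta(s)+\sum_{n\le X^{1+1/H}}\frac{\Lam(n)w(n)}{n^s}
=\sum_\omega\nu_\omega\frac{\Phi((s-\omega)L)}{s-\omega}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hadamard}, the series in \eqref{basic} converges uniformly for bounded $y$.
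Both sides are continuous in $y$ and are $O_s(e^y)$, even when every term is replaced by its absolute value.
Multiply by $e^{-zy}$ with $z>1$, and integrate term by term over $y\ge0$. The two sides become
\[
\frac1{z^2}\Bigl(\frac{\zeta'}\zeta(s)-\frac{\zeta'}\zeta(s+z)\Bigr)
\quad\text{and}\quad
\frac1{z^2}\sum_\omega\nu_\omega\Bigl(\frac1{s-\omega}-\frac1{s+z-\omega}\Bigr),
\]
which are equal by \eqref{hadamard}.
A continuous function of size $O(e^y)$ is determined by its Laplace transform on $z>1$ (see \cite[Chapter II, \S6]{W}),
and so \eqref{basic} follows.

Next put $y_a=(1+a/H)L$, and apply the operation $g\mapsto\int_0^1f(a)g'(y_a)\,da$ to \eqref{basic}.
One integration by parts shows that this operation is bounded with respect to the supremum norm of $g$ on $[L,2L]$,
so it may be applied term by term.
The result is \eqref{smooth}, because the substitution $x=e^{1+a/H}$ in the definition of $v_{f,H}$ gives
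$w(n)=\int_{y_a>\log n}f(a)\,da$.
\end{proof}

Our majorant is
\[
M(z)=\bigl(e^{-\Re z}+e^{-2\Re z}\bigr)\phi(|\Im z|),\qquad
\phi(r)=\min\Bigl\{1,\frac1r,\frac{H^d}{r^{d+1}}\Bigr\},
\]
with $\phi(0)=1$. Two properties are immediate from the definition:
\begin{gather}
M(z+u)\le e^{-u}M(z)\quad\text{for }u\ge0,\label{decay}\\
M(z)\ge1/e\quad\text{if the ray $z+[0,\infty)$ meets the closed unit disc.}\label{lower}
\end{gather}

\begin{lemma}\label{kernel}
Let $\chi$ be the indicator function of the closed unit disc. For $\Im z\ne0$, we have
\begin{equation}\label{pointwise}
\frac{\Phi(z)}z=\frac{\chi(z)}z+O(M(z))
\end{equation}
and
\begin{equation}\label{integrated}
\int_0^\infty\frac{\Phi(z+u)}{z+u}\,du=\log^+\frac1{|z|}+O(M(z)).
\end{equation}
\end{lemma}

\begin{proof}
For $|z|\le1$, formula \eqref{pointwise} follows from $\Phi(z)=1+O(|z|)$ and \eqref{lower}.
Let $|z|>1$. Since $f^{(j)}(0)=f^{(j)}(1)=0$ for $0\le j\le d-2$, integrating by parts $d$ times gives
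\[
\Phi(z)=\Bigl(\frac Hz\Bigr)^d\Bigl(\int_0^1f^{(d)}(a)e^{-(1+a/H)z}\,da
-\Bigl[f^{(d-1)}(a)e^{-(1+a/H)z}\Bigr]_{a=0}^{a=1}\Bigr).
\]
Here, and in the definition of $\Phi$, the exponentials are at most $e^{-\Re z}+e^{-2\Re z}$ in modulus.
The better of the two resulting bounds is $\Phi(z)/z\ll(e^{-\Re z}+e^{-2\Re z})\phi(|z|)\le M(z)$.
This proves \eqref{pointwise}.

Now integrate \eqref{pointwise} along the ray $z+[0,\infty)$. By \eqref{decay}, the error stays $O(M(z))$.
The main term gives the increment of $\log(z+u)$ along the part of the ray inside the disc.
The real part of this increment is exactly $\log^+(1/|z|)$.
Its imaginary part is at most $\pi$ in modulus and vanishes if the ray misses the disc, so it is $O(M(z))$ by \eqref{lower}.
\end{proof}

The last lemma turns vertical integrals into horizontal ones. As in \cite{EI}, let $\tilde\eta_0(s)=\log\zeta(s)$ and
\[
\tilde\eta_m(s)=\int_0^\infty\tilde\eta_{m-1}(s+u)\,du
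=\int_0^\infty\frac{u^{m-1}}{(m-1)!}\log\zeta(s+u)\,du\qquad(m\ge1).
\]
These integrals converge absolutely, since the singularities are logarithmic and $\log\zeta(\alpha+it)\ll2^{-\alpha}$ for $\alpha\ge2$.

\begin{lemma}\label{vertical}
For $m\ge1$, $\s\ge1/2$ and $t>0$, we have $\eta_m(s)=i^m\tilde\eta_m(s)+Y_m(s)$.
\end{lemma}

\begin{proof}
Fix $\s$, denote the right hand side by $G_m(t)$, and put $G_0(t)=\log\zeta(s)$.
In a horizontal strip free of zeros and of the pole, $\tilde\eta_m$ is holomorphic with derivative $-\tilde\eta_{m-1}$.
There we also have $\partial_tY_1=0$, and $\partial_tY_m=Y_{m-1}$ for $m\ge2$.
Hence $G_m'(t)=G_{m-1}(t)$ whenever $t$ is not an ordinate.

On a half-strip $\alpha\ge1/2$, $0<t\le T$, the function $\log\zeta(\alpha+it)$ is the sum of finitely many terms
$\nu_\omega\log(\alpha+it-\omega)$ and a function continuous on the closed half-strip.
For $\alpha\le2$, each of these logarithms is at most $\bigl|\log|\alpha-\Re\omega|\bigr|+O_T(1)$ in modulus.
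By dominated convergence, one-sided limits in $t$ may therefore be taken inside the integral for $\tilde\eta_m$.
In particular, $G_m(0+)=c_m(\s)$, and $G_m$ is continuous from the left.

As $t$ increases through $\gamma$, the term $\log(\alpha+it-\rho)$ jumps by $2\pi i$ if $\alpha<\beta$, and it is continuous if $\alpha>\beta$.
So only the zeros with $\beta>\s$ make $i^m\tilde\eta_m$ jump, each by
\[
2\pi i^{m+1}\int_0^{\beta-\s}\frac{u^{m-1}}{(m-1)!}\,du=-2\pi i^{m-1}\frac{(\beta-\s)^m}{m!}.
\]
This cancels the jump of $Y_m$, which comes from the term $k=0$.
Thus $G_m$ is continuous, and $G_m(t)=c_m(\s)+\int_0^tG_{m-1}(t')\,dt'$.
This is the recursion that defines $\eta_m$.
\end{proof}

\begin{proof}[Proof of \eqref{uncond}]
Put $z_\omega=(s-\omega)L$ and
\[
E(s)=\sum_\omega|\nu_\omega|M(z_\omega).
\]
This series converges locally uniformly: the real $\omega$ give geometric series, and for the others we use
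$\phi(r)\le H/r^2$ and \eqref{hadamard}. Hence $E$ is continuous. Using $\phi(tL)\le1/(tL)$ for the real $\omega$, we get
\begin{equation}\label{Esize}
E(s)\ll\frac{X^{2(1-\s)}+X^{1-\s}}{tL}+\sum_\rho\bigl(X^{2(\beta-\s)}+X^{\beta-\s}\bigr)\phi(|t-\gamma|L).
\end{equation}
We have $\phi(r)=1$ for $r\le1$, and $\phi(r)=r^{-1}\min_{0\le l\le d}(H/r)^l$ for $r>1$.
So the right hand side of \eqref{Esize} is exactly $L^m$ times that of \eqref{uncond}.
Writing $R_m(s)$ for $R_m(s,X,H)$, we therefore have to prove that
\begin{equation}\label{goal}
R_m(s)\ll E(s)/L^m
\end{equation}
uniformly in $m$. Note that \eqref{decay} gives
\begin{equation}\label{Edecay}
E(s+u)\le X^{-u}E(s)\quad(u\ge0),\qquad\int_0^\infty E(s+u)\,du\le\frac{E(s)}L .
\end{equation}

Suppose first that $t>1$ is not an ordinate, and integrate \eqref{smooth} along the ray $s+[0,\infty)$.
We may do so term by term, by \eqref{pointwise} and \eqref{Edecay}, since only finitely many of the rays $z_\omega+[0,\infty)$ meet the unit disc.
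The left hand side gives $P_0(s)-\log\zeta(s)$. As $|z_\omega|>1$ for real $\omega$, formula \eqref{integrated} yields
\begin{equation}\label{logzeta}
\log\zeta(s)-P_0(s)=-\sum_\rho\log^+\frac1{|z_\rho|}+O(E(s)).
\end{equation}
By taking limits from below in $t$, this holds at ordinates as well, provided that $\zeta(s)\ne0$.
The main term in \eqref{logzeta} is $\Re Y_0(s,X)$, while $|\Im Y_0(s,X)|\le\pi eE(s)$ by \eqref{lower}.
This proves \eqref{goal} for $m=0$.

For $m\ge1$, Lemma \ref{vertical} gives $R_m=i^m(\tilde\eta_m-P_m)$.
Since $P_m(s)=\int_0^\infty P_{m-1}(s+u)\,du$, it follows that
\[
R_1(s)=i\int_0^\infty\bigl(\log\zeta(s+u)-P_0(s+u)\bigr)\,du,\qquad
R_{m+1}(s)=i\int_0^\infty R_m(s+u)\,du .
\]
The integral $\int_0^\infty\log^+(1/|z_\rho+uL|)\,du$ is at most $L^{-1}\int_{-1}^1\log(1/|x|)\,dx=2/L$,
and it vanishes unless the ray $z_\rho+[0,\infty)$ meets the unit disc.
By \eqref{lower}, it is at most $2eM(z_\rho)/L$.
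Hence \eqref{logzeta} and \eqref{Edecay} give $|R_1(s)|\le CE(s)/L$ for all $\s\ge1/2$, where $C=C(f,d)$.
By \eqref{Edecay} and induction, $|R_m(s)|\le CE(s)/L^m$ for every $m\ge1$, with the same $C$.
\end{proof}

\section{\textbf{Proof of the conditional estimate}}

It remains to bound $E(s)$ under the Riemann Hypothesis.
Let $\tilde N(t,h)$ be the number of nontrivial zeros with $|t-\gamma|\le h$, counted with multiplicity.
The real part of \eqref{basic} on the critical line gives the bound that we need.

\begin{lemma}\label{count}
Under the Riemann Hypothesis we have, for $t\ge14$ and $h>0$,
\[
\tilde N(t,h)\ll\frac{\log t}{\log\log t}+h\log t+\frac{h^{3/2}}{t^{1/2}} .
\]
\end{lemma}

\begin{proof}
Use \eqref{basic} with $s=1/2+it$ and $0<y\le\log\log t$, where at first $t$ is not an ordinate.
The function $\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is real on the critical line, so Stirling's formula gives
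\[
\Re\frac{\zeta'}\zeta(s)=\frac12\log\pi-\frac12\Re\frac{\Gamma'}\Gamma\Bigl(\frac s2\Bigr)\ll\log t .
\]
The sum over $n$ and the term $\omega=1$ are each at most $ye^y\le y\log t$ in modulus.
Since $|1-e^{-z}|\le2|z|^{1/2}$ for $\Re z\ge0$, the trivial zeros contribute
$\ll y^{1/2}\sum_{k\ge1}(t+k)^{-3/2}\ll(y/t)^{1/2}$.
Taking real parts in \eqref{basic}, we obtain
\[
\sum_\rho\frac{1-\cos((t-\gamma)y)}{(t-\gamma)^2}\ll y\log t+(y/t)^{1/2}.
\]
By continuity this also holds at ordinates, a term with $\gamma=t$ being read as $y^2/2$.
All terms are nonnegative, and those with $|t-\gamma|\le1/y$ are at least $y^2/3$.
Hence $\tilde N(t,1/y)\ll y^{-1}\log t+y^{-3/2}t^{-1/2}$, and we choose $1/y=\max\{h,1/\log\log t\}$.
\end{proof}

\begin{proof}[Proof of \eqref{cond}]
Take $d=1$. By \eqref{goal}, \eqref{Edecay} and \eqref{Esize},
\[
R_m(s)\ll\frac{X^{1/2-\s}}{L^m}E(1/2+it)
\ll\frac{X^{1/2-\s}}{L^m}\Bigl(\frac X{tL}+\sum_\rho\phi(|t-\gamma|L)\Bigr).
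\]
The function $-\phi'(r)$ equals $0$, $r^{-2}$ and $2Hr^{-3}$ on $(0,1)$, $(1,H)$ and $(H,\infty)$, respectively.
Its integrals against $1$, $r$ and $r^{3/2}$ are $1$, $2+\log H$ and $6H^{1/2}-2$.
Lemma \ref{count} therefore gives
\begin{align*}
\sum_\rho\phi(|t-\gamma|L)&=-\int_1^\infty\tilde N(t,r/L)\phi'(r)\,dr\\
&\ll\frac{\log t}{\log\log t}+\frac{\log t\,\log(H+2)}L+\frac{(H/t)^{1/2}}{L^{3/2}} .
\end{align*}
For $H\le t/2$ and $X\le t$, both the last term and $X/(tL)$ are at most $1/L$, so they are absorbed by the middle term.
This proves \eqref{cond}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} E. Bombieri and D. A. Hejhal, On the distribution of zeros of linear combinations of Euler products,
\emph{Duke Math. J.} \textbf{80} (1995), 821--862.

\bibitem{D} H. Davenport, \emph{Multiplicative Number Theory}, third edition, Springer, New York, 2000.

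\bibitem{EI} K. Endo and S. Inoue, On the value-distribution of iterated integrals of the logarithm of the Riemann zeta-function I: Denseness,
\emph{Forum Math.} \textbf{33} (2021); arXiv:2004.00823.

\bibitem{Fu} A. Fujii, On the zeros of the Riemann zeta function,
\emph{Comment. Math. Univ. St. Pauli} \textbf{51} (2002), 1--17.

\bibitem{GG} D. A. Goldston and S. M. Gonek, A note on $S(t)$ and the zeros of the Riemann zeta-function,
\emph{Bull. London Math. Soc.} \textbf{39} (2007), 482--486.

\bibitem{GHK} S. M. Gonek, C. P. Hughes, and J. P. Keating, A hybrid Euler--Hadamard product for the Riemann zeta function,
\emph{Duke Math. J.} \textbf{136} (2007), 507--549.

\bibitem{I} S. Inoue, On the logarithm of the Riemann zeta-function and its iterated integrals,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{27} (2026), 491--533; arXiv:1909.03643.
Our references are to the arXiv version.

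\bibitem{IL} S. Inoue and J. Li, Joint value distribution of $L$-functions on the critical line, arXiv:2102.12724.

\bibitem{L} J. E. Littlewood, On the zeros of the Riemann zeta-function,
\emph{Proc. Cambridge Philos. Soc.} \textbf{22} (1924), 295--318.

\bibitem{Se} A. Selberg, On the remainder in the formula for $N(T)$, the number of zeros of $\zeta(s)$ in the strip $0<t<T$,
\emph{Avh. Norske Vid. Akad. Oslo I} (1944), no.~1.

\bibitem{So} K. Soundararajan, Moments of the Riemann zeta function,
\emph{Ann. of Math.} (2) \textbf{170} (2009), 981--993.

\bibitem{Su} M. Suzuki, Aspects of the screw function corresponding to the Riemann zeta-function,
\emph{J. London Math. Soc.} (2) \textbf{108} (2023), 1448--1487; arXiv:2206.03682.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, Princeton, 1941.

\end{thebibliography}

\end{document}
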